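\documentclass[reqno]{amsart}
\usepackage{amssymb,esint,hyperref}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\textup{(D)}}
\newcommand{\cP}{\textup{(P)}}
\newcommand{\cF}{\textup{(F)}}
\newcommand{\cZ}{\textup{(Z)}}
\newcommand{\cR}{\textup{(R)}}
\newcommand{\HI}[1]{\textup{(HI$_{#1}$)}}

\title[Higher integrability and the Poincar\'e inequality]{Gradient higher integrability characterizes the Poincar\'e inequality on metric measure spaces}
\author{Claude}
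\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize gradient higher integrability for variational integrals with double phase or more general growth on metric measure spaces. Under a doubling condition, a Poincar\'e inequality for the integrand implies higher integrability for all quasiminimizers, with no continuity in the space variable and no bound on the gap between the exponents. Conversely, higher integrability for minimizers implies the Poincar\'e inequality, provided that a Friedrichs inequality holds and functions of zero energy are constant. Neither proviso can be omitted. On Riemannian manifolds this characterizes two-sided Gaussian heat kernel bounds through the Meyers estimate for harmonic functions.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,d,\mu)$ be a complete and connected metric space with a doubling measure $\mu$, and let $\Omega\subset X$ be open. No Poincar\'e inequality is assumed. We study the minimal weak upper gradient $g_u$ of a quasiminimizer of
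\[
\int_\Omega H(x,g_u)\,\dd\mu,
\]
where $H(x,t)$ is measurable in $x$ and its growth in $t$ lies between two powers $1<p\le q<\infty$. The examples to keep in mind are $t^p$ and the double phase integrand
\begin{equation}\label{dp}
H(x,t)=t^p+a(x)t^q,\quad a\ge0.
\end{equation}

For \eqref{dp}, Kinnunen, Nastasi and Pacchiano Camacho \cite{KNP} proved that the energy density of a quasiminimizer is integrable to a power greater than one. They assume that $X$ supports a weak $(1,p)$-Poincar\'e inequality, that $a$ is $\alpha$-H\"older continuous in a sense adapted to $\mu$, and that $q/p\le1+\alpha/Q$, where $Q$ is the doubling dimension. Our purpose is to determine what higher integrability actually requires of the space and of the integrand.

By higher integrability we mean that, for some $\varepsilon>0$, the interior estimate
\begin{equation}\label{hi}
\int_BH(x,g_u)g_u^\varepsilon\,\dd\mu\le Ct^\varepsilon\int_BH(x,t)\,\dd\mu
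\quad\text{whenever}\quad
\int_{\lambda B}H(x,g_u)\,\dd\mu\le\int_BH(x,t)\,\dd\mu\le M
\end{equation}
holds uniformly over balls $B$. The energy threshold $0<M\le\infty$ is fixed. A finite threshold is needed to cover \cite{KNP}, where the constants depend on the energy. For $H=t^p$ the estimate is the reverse H\"older inequality of Gehring and Meyers,
\begin{equation}\label{rh}
\left(\fint_Bg_u^{p+\varepsilon}\,\dd\mu\right)^{\frac1{p+\varepsilon}}
\le C\left(\fint_{\lambda B}g_u^p\,\dd\mu\right)^{\frac1p}.
\end{equation}
We compare \eqref{hi} with the Poincar\'e inequality
\begin{equation}\label{pi}
\inf_{c\in\R}\int_BH\left(x,\frac{|u-c|}r\right)\dd\mu\le C\int_{\lambda B}H(x,g_u)\,\dd\mu
\end{equation}
for functions of energy at most $M$, where $r$ is the radius of $B$.

Assuming that the measures $H(x,t)\,\dd\mu$ are doubling below the threshold, we prove three results.
\begin{enumerate}
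\item If \eqref{hi} holds for minimizers, then it holds for all quasiminimizers. This happens exactly when concentrated energy can be removed from an arbitrary function without changing its boundary values, see Theorem \ref{stable}.
\item The Poincar\'e inequality \eqref{pi} implies \eqref{hi} for all quasiminimizers, see Theorem \ref{suff}. No continuity of $H$ in $x$ and no relation between $p$ and $q$ is required.
\item Conversely, \eqref{hi} for minimizers implies \eqref{pi}, provided that a Friedrichs inequality holds for functions with zero boundary values and that functions of zero energy are constant, see Theorem \ref{main}. Both provisos follow from \eqref{pi}, and neither can be omitted.
\end{enumerate}
The third is our main result. To the best of our knowledge, it is new even for harmonic functions. It shows that a complete noncompact doubling manifold has two-sided Gaussian heat kernel bounds if and only if harmonic functions satisfy \eqref{rh} and the first Dirichlet eigenvalue of every ball of radius $r$ is at least $cr^{-2}$, see Corollary \ref{manifold}.

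Higher integrability under standard growth goes back to \cite{Ge,GG,Me}. In metric spaces it is obtained from the self-improvement of the Poincar\'e inequality due to Keith and Zhong \cite{KZ}, see for example \cite{MZG}. Euclidean results with double phase or generalized Orlicz growth, under continuity conditions in $x$, can be found in \cite{BCM,CM,HHK}, and a recent improvement of the gap condition in \cite{HO}. Regularity under Muckenhoupt type conditions is studied in \cite{ADKO,NT}. On manifolds, Auscher and Coulhon \cite{AC} derived \eqref{rh} from the Poincar\'e inequality, and Bernicot and Frey \cite{BF} used a reverse H\"older inequality in place of the Poincar\'e inequality to bound Riesz transforms. The closest converse results that we know start from a Lipschitz estimate for harmonic functions \cite{CJKS}, or from a gradient bound for the heat semigroup combined with a Poincar\'e inequality with a larger exponent \cite{BCF}.

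For sufficiency we use Lipschitz truncation, as in \cite{AF,L}, and we average truncations over many levels, an idea taken from \cite{KZ}. The average serves directly as a comparison function, so that no Sobolev--Poincar\'e inequality with a smaller exponent is needed. For the converse we alternately solve a Dirichlet problem and truncate the solution. Higher integrability makes the energy decay superlinearly, as in De Giorgi's iteration. Thus a function of small energy is close to a function whose energy is exactly zero.

\section{Preliminaries}

We assume that $X$ is complete and connected and that $\mu$ is a Borel regular measure with $0<\mu(2B)\le C_D\mu(B)<\infty$ for all balls. Here $B=B_r=B_r(x)$ is an open ball and $\tau B=B_{\tau r}(x)$. The radius of a ball called $B$ is always $r$. We write $Q=\log_2C_D$. The open set $\Omega$ is fixed, and we require $\Omega\ne X$ if $X$ is bounded.

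Closed bounded sets are compact, and the Lebesgue differentiation theorem holds. For $0<\delta\le1$, every subset of $2B$ can be covered by at most $C\delta^{-Q}$ balls of radius $\delta r$ centered in the set, in such a way that their $\tau$-dilates have overlap at most $C(C_D,\tau)$.

A Borel function $g\ge0$ is an upper gradient of $u$ if $|u(x)-u(y)|\le\int_\gamma g\,\dd s$ for every rectifiable path $\gamma$ with endpoints $x$ and $y$. For an open set $U$, the Newtonian space $N^{1,p}(U)$ consists of the functions in $L^p(U)$ with an upper gradient in $L^p(U)$. It is a Banach space. Each of its elements has a minimal $p$-weak upper gradient $g_u$. The space $N_0^{1,p}(U)$ consists of the functions in $N^{1,p}(X)$ that vanish outside $U$.

We use the following rules from \cite[Chapters 1 and 2]{BB}, none of which requires a Poincar\'e inequality. We have $g_{u+v}\le g_u+g_v$ and $g_{\tau u}=|\tau|g_u$. If $\phi$ is $L$-Lipschitz, then $g_{\phi\circ u}\le Lg_u$. We have $g_u=g_v$ almost everywhere in $\{u=v\}$. If $0\le\zeta\le1$ is Lipschitz, then
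\begin{equation}\label{leibniz}
g_{u+\zeta(w-u)}\le(1-\zeta)g_u+\zeta g_w+|u-w|g_\zeta.
\end{equation}

The integrand $H:X\times[0,\infty)\to[0,\infty)$ is measurable in $x$, and convex and continuously differentiable in $t$. With $H'=\partial_tH$, we assume that
\begin{equation}\label{growth}
pH(x,t)\le tH'(x,t)\le qH(x,t)
\quad\text{and}\quad
1\le H(\cdot,1)\in L^1_{\mathrm{loc}}(X).
\end{equation}
It follows that
\begin{equation}\label{scale}
\min\{\tau^p,\tau^q\}H(x,t)\le H(x,\tau t)\le\max\{\tau^p,\tau^q\}H(x,t).
\end{equation}
In particular, $H(x,t)\ge\min\{t^p,t^q\}$ and $H(x,s+t)\le2^q(H(x,s)+H(x,t))$. By considering the cases $\tau t\le s$ and $\tau t>s$, we obtain Young's inequality
\begin{equation}\label{young}
H'(x,s)t\le q\tau^{-1}\bigl(H(x,s)+H(x,\tau t)\bigr),\quad\tau>0.
\end{equation}
We denote
\[
E(u,A)=\int_AH(x,g_u)\,\dd\mu,\qquad
\nu_t(A)=\int_AH(x,t)\,\dd\mu,
\]
and $\cN(U)=\{u\in N^{1,p}(U):E(u,U)<\infty\}$. The map $t\mapsto\nu_t(B)$ is an increasing homeomorphism of $[0,\infty)$, and by \eqref{scale}
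\begin{equation}\label{inverse}
\nu_s(B)\le y\,\nu_t(B)\quad\text{implies}\quad s\le\max\{y^{1/p},y^{1/q}\}\,t.
\end{equation}

\begin{definition}
Let $K\ge1$. A function $u\in\cN(U)$ is a $K$-quasiminimizer in $U$ if
\[
E(u,\{\varphi\ne0\})\le KE(u+\varphi,\{\varphi\ne0\})
\]
for every $\varphi\in N^{1,p}(X)$ with compact support in $U$. If $K=1$, we call $u$ a minimizer.
\end{definition}

For bounded open sets $U\Subset V$ and $u\in\cN(V)$, let
\[
I(u,U)=\inf\{E(v,U):v-u\in N_0^{1,p}(U)\}.
\]
A function attaining the infimum is called a solution of the Dirichlet problem in $U$ with boundary values $u$. It is a minimizer in $U$.

\begin{lemma}\label{dirichlet}
Let $U\Subset V$ be bounded open sets and let $u\in\cN(V)$ be bounded. Then the Dirichlet problem has a bounded solution $h\in\cN(V)$. For every measurable $A\subset U$ and $0<\tau\le1$,
\begin{equation}\label{varineq}
E(h,U)\le C(p,q)E(u,U\setminus A)+q\tau^{-1}E(h,A)+q\tau^{p-1}E(u,A).
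\end{equation}
\end{lemma}

\begin{proof}
By truncation, there is a minimizing sequence with $|v_j|\le\sup|u|$. Then $v_j$ and $g_{v_j}$ are bounded in $L^p(V)$. By Mazur's lemma for Newtonian functions \cite[Lemma 6.2]{BB}, convex combinations of the tails of $(v_j,g_{v_j})$ converge in $L^p(V)$ to a pair $(h,g)$, where $g$ is a $p$-weak upper gradient of $h$, and the first components converge quasieverywhere. Thus we may assume that $h=u$ in $V\setminus U$. Convexity and Fatou's lemma give $E(h,U)=I(u,U)$.

For $0<\sigma<1$, the function $(1-\sigma)h+\sigma u$ is admissible. Hence
\[
E(h,U)\le\int_UH\bigl(x,(1-\sigma)g_h+\sigma g_u\bigr)\,\dd\mu.
\]
We differentiate at $\sigma=0$, which is justified by \eqref{young} and dominated convergence, and obtain
\[
pE(h,U)\le\int_UH'(x,g_h)g_h\,\dd\mu\le\int_UH'(x,g_h)g_u\,\dd\mu.
\]
Now apply \eqref{young} with the parameter $q/(p-1)$ in $U\setminus A$ and with the parameter $\tau$ in $A$.
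\end{proof}

We now list the conditions that will be compared. The threshold $0<M\le\infty$ is fixed from now on.

\begin{definition}\label{conditions}
Each of the following conditions means that there are constants $C$ and $\lambda\ge10$ for which the statement holds for all balls with $\lambda B\Subset\Omega$.
\begin{itemize}
\item[\cD] If $\nu_t(B)\le M$, then $\nu_t(2B)\le C\nu_t(B)$.
\item[\cP] If $u\in\cN(\lambda B)$ and $E(u,\lambda B)\le M$, then there is $c\in\R$ with
\[
\int_BH\left(x,\frac{|u-c|}r\right)\dd\mu\le CE(u,\lambda B).
\]
\item[\cF] If $u\in N_0^{1,p}(B)$ and $E(u,B)\le M$, then
\[
\int_BH\left(x,\frac{|u|}r\right)\dd\mu\le CE(u,B).
\]
\item[\cZ] If $u\in\cN(\lambda B)$ and $E(u,\lambda B)=0$, then $u$ is constant almost everywhere in $B$.
\item[\HI{K}] If $u$ is a $K$-quasiminimizer in $\lambda B$ and $E(u,\lambda B)\le\nu_t(B)\le M$, then
\[
\int_BH(x,g_u)g_u^\varepsilon\,\dd\mu\le Ct^\varepsilon\nu_t(B),
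\]
where $\varepsilon>0$ is independent of $u$, $t$ and $B$.
\end{itemize}
\end{definition}

The doubling condition \cD{} is assumed in the rest of this section and in Sections \ref{small}--\ref{necessity}. By increasing $C_D$, we may take its constant to be $C_D$. The letter $C$ denotes constants that depend only on $p$, $q$, $C_D$ and the constants in the conditions being assumed. Further dependencies are indicated.

All conditions become weaker when $\lambda$ increases, so we use the same $\lambda$ in all hypotheses. In the lemmas and proofs below it is understood that $\lambda'B\Subset\Omega$, where $\lambda'=\lambda'(\lambda)$ is so large that the hypotheses apply to every ball that occurs. This only enlarges the dilation factor in the conclusions.

The threshold may be multiplied by a constant $\Lambda\ge1$. Indeed, by applying \cP{} or \cF{} to $\Lambda^{-1/p}u$, we see that they hold with $\Lambda M$ in place of $M$ and a constant $C(\Lambda)$. For \cD{} we have the following statement.

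\begin{lemma}\label{doubling}
If $\nu_t(B)\le\Lambda M$, then
\[
\nu_t(10\lambda B)\le C(\Lambda)\delta^{-Q}\nu_t(B_{\delta r}(y))
\]
for every $y\in10\lambda B$ and $0<\delta\le1$.
\end{lemma}

\begin{proof}
By \eqref{scale} we may replace $t$ by $t/C(\Lambda)$. After this, finitely many applications of \cD{} give $\nu_t(50\lambda B)\le M$. Thus \cD{} applies to all balls $B_{2^j\delta r}(y)$ with $2^j\delta\le40\lambda$, and the largest of them contains $10\lambda B$.
\end{proof}

\section{Energy estimates on small sets}\label{small}

In this section we assume \HI{1}. The exponents $\beta>0$ and $0<\theta\le1$ have the same dependencies as $C$. We allow $\beta$ to increase and $\theta$ to decrease from one estimate to the next.

In the first two lemmas, $U\subset2B$ is open, $A\subset U$ is measurable, and
\begin{equation}\label{setting}
0<s\le t,\qquad0<\delta\le1,\qquad\dist(A,X\setminus U)\ge\delta r,\qquad\nu_t(A)\le\nu_s(B)\le M.
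\end{equation}
The ratio $s/t$ measures the size of $A$ relative to $B$. We first observe that a minimizer has little energy in a small set.

\begin{lemma}\label{noconc}
Assume \eqref{setting}, and let $h$ be a minimizer in $U$ with $E(h,U)\le\nu_s(B)$. Then
\[
E(h,A)\le C\delta^{-\beta}\left(\frac st\right)^\theta\nu_s(B).
\]
\end{lemma}

\begin{proof}
Cover $A$ by at most $C\delta^{-Q}$ balls $B^i$ of radius $\delta r/\lambda$ centered in $A$. Then $\lambda B^i\subset U$. Define $s_i$ by $\nu_{s_i}(B^i)=\nu_s(B)$. Lemma \ref{doubling} and \eqref{inverse} give $s_i\le C\delta^{-Q/p}s$. We apply \HI{1} in $B^i$ at the level $s_i$ and sum to obtain
\[
\int_AH(x,g_h)g_h^\varepsilon\,\dd\mu\le C\delta^{-\beta}s^\varepsilon\nu_s(B).
\]
Splitting $A$ according to whether $g_h\le\sqrt{st}$ or not, we conclude that
\[
E(h,A)\le\left(\frac st\right)^{p/2}\nu_t(A)+C\delta^{-\beta}\left(\frac st\right)^{\varepsilon/2}\nu_s(B).\qedhere
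\]
\end{proof}

As a consequence, solving the Dirichlet problem removes almost all the energy that an arbitrary function has in $A$.

\begin{lemma}\label{remove}
Assume \eqref{setting}, and let $u\in\cN(3B)$ be bounded. Then
\[
\min\{I(u,U),\nu_s(B)\}\le CE(u,U\setminus A)+C\delta^{-\beta}\left(\frac st\right)^\theta\bigl(\nu_s(B)+E(u,A)\bigr).
\]
\end{lemma}

\begin{proof}
By \eqref{scale}, the function $\sigma\mapsto I(\sigma u,U)$ is continuous on $[0,1]$ and vanishes at zero. If $I(u,U)>\nu_s(B)$, we replace $u$ by a multiple $\sigma u$ with $I(\sigma u,U)=\nu_s(B)$. This preserves the left-hand side and does not increase the right-hand side. Thus we may assume that the solution $h$ of the Dirichlet problem satisfies $E(h,U)\le\nu_s(B)$. We insert the estimate of Lemma \ref{noconc} in \eqref{varineq} and choose $\tau=(s/t)^{\theta/2}$. The claim follows with a smaller $\theta$.
\end{proof}

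Together with the Friedrichs inequality, this gives an estimate for functions that vanish outside a small set.

\begin{lemma}\label{support}
Assume also \cF. Let $r\le\rho<R\le2r$, $\delta=(R-\rho)/r$ and $0<s\le t$, and let $B_\rho$ and $B_R$ be concentric with $B$. If $v\in\cN(B_R)$ satisfies $0\le v\le tr$ and
\[
\nu_t(B_R\cap\{v>0\})\le\nu_s(B)\le M,
\]
then
\[
\nu_t(B_\rho\cap\{v=tr\})\le CE(v,B_R)+C\delta^{-\beta}\left(\frac st\right)^\theta\nu_s(B).
\]
\end{lemma}

\begin{proof}
The left-hand side is at most $\nu_s(B)$, so we may assume that $E(v,B_R)\le\nu_s(B)$. Let $x_0$ be the center of $B$ and set
\[
U=\{\rho<d(\cdot,x_0)<R\},\qquad
A=\{v>0\}\cap\bigl\{\rho+\tfrac13\delta r\le d(\cdot,x_0)\le\rho+\tfrac23\delta r\bigr\}.
\]
Let $0\le\zeta\le1$ be a $3/(\delta r)$-Lipschitz function that equals one in $B_{\rho+\delta r/3}$ and vanishes outside $B_{\rho+2\delta r/3}$. We extend $\zeta v$ by zero. In $B_R$ we have $g_{\zeta v}\le g_v+3t\delta^{-1}\chi_A$, and hence
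\[
E(\zeta v,X\setminus A)\le E(v,B_R),\qquad E(\zeta v,A)\le C\delta^{-q}\nu_s(B).
\]
Lemma \ref{remove}, with $\delta/3$ in place of $\delta$, implies
\begin{equation}\label{annulus}
\min\{I(\zeta v,U),\nu_s(B)\}\le CE(v,B_R)+C\delta^{-\beta}\left(\frac st\right)^\theta\nu_s(B).
\end{equation}
This proves the claim if $I(\zeta v,U)\ge\nu_s(B)$. Otherwise, let $h$ solve the Dirichlet problem in $U$ with boundary values $\zeta v$. Then $h\in N_0^{1,p}(2B)$, $h=v$ in $B_\rho$ and
\[
E(h,2B)\le I(\zeta v,U)+E(v,B_R)\le2M.
\]
By \cF{} we have $\nu_t(B_\rho\cap\{v=tr\})\le CE(h,2B)$, and \eqref{annulus} completes the proof.
\end{proof}

\section{Higher integrability results}

The next condition concerns arbitrary functions. It is a quantitative relative of the decomposition lemma for Euclidean Sobolev functions, see \cite{FMP}.

\begin{definition}
The removal property \cR{} holds if there are constants $C$ and $\lambda\ge10$, and for every $\eta>0$ a constant $L=L(\eta)\ge1$, such that the following is true. If $\lambda B\Subset\Omega$, $t>0$, $u\in\cN(\lambda B)$ and $E(u,\lambda B)\le\nu_t(B)\le M$, then there are an open set $U$ with $B\subset U\subset2B$ and a function $v\in u+N_0^{1,p}(U)$ with
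\[
E(v,U)\le CE(u,2B\cap\{g_u\le Lt\})+\eta\,\nu_t(B).
\]
\end{definition}

We shall choose $U$ as follows. Given an integer $k\ge1$, divide $2B\setminus B$ into $k$ annuli of width $r/k$. One of them, with outer radius $R$, satisfies
\begin{equation}\label{pigeon}
E(u,B_R\setminus B_{R-r/k})\le k^{-1}\nu_t(B),
\end{equation}
and we take $U=B_R$.

The following lemma adapts the stopping time proof of Gehring's lemma to the measures $\nu_t$.

\begin{lemma}\label{gehring}
If \cR{} holds, then \HI{K} holds for every $K\ge1$.
\end{lemma}

\begin{proof}
Constants in this proof may depend on $K$. Let $u$ be a $K$-quasiminimizer in $2B$ with $E(u,2B)\le\nu_t(B)\le M$. Let $r\le r_1<r_2\le2r$ and $\delta=(r_2-r_1)/r$. By Lemma \ref{doubling} there is $s_0=C\delta^{-Q/p}t$ such that
\[
E(u,B_\rho(x))\le\nu_t(B)\le\nu_s(B_\rho(x))
\]
whenever $s\ge s_0$, $x\in B_{r_1}$ and $\delta r/\lambda\le\rho\le\delta r$.

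Fix $s\ge s_0$. For almost every $x\in B_{r_1}\cap\{g_u>s\}$ we have $E(u,B_\rho(x))>\nu_s(B_\rho(x))$ for all small $\rho$. Among the radii $\rho\le\delta r$ with this property, choose one that exceeds half of their supremum, and call the corresponding ball $B^x$. Its radius is less than $\delta r/\lambda$, so that $\lambda B^x\subset B_{r_2}$. Moreover,
\begin{equation}\label{stop}
\nu_s(B^x)<E(u,B^x)\le E(u,\lambda B^x)\le\nu_s(\lambda B^x)\le C\nu_s(B^x).
\end{equation}
The last step uses Lemma \ref{doubling}, which applies since $\nu_s(B^x)<E(u,2B)\le M$.

Define $s_x$ by $\nu_{s_x}(B^x)=E(u,\lambda B^x)$. Then $s_x\le Cs$. We apply \cR{} in $B^x$ at the level $s_x$ and compare $u$ with the resulting function $v$. For $0<\sigma<1$ this gives
\[
\nu_s(B^x)\le E(u,U)\le KE(v,U)
\le CE(u,2B^x\cap\{\sigma s<g_u\le CLs\})+C(\sigma^p+\eta)\nu_s(B^x),
\]
where $C$ is independent of $\sigma$ and $\eta$. We fix $\sigma$ and $\eta$ so small that the last term can be absorbed, and write $L'=CL(\eta)$. By \eqref{stop},
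\[
E(u,10B^x)\le CE(u,2B^x\cap\{\sigma s<g_u\le L's\}).
\]
The $5r$-covering lemma, applied to the balls $2B^x$, implies
\begin{equation}\label{levels}
E(u,B_{r_1}\cap\{g_u>s\})\le CE(u,B_{r_2}\cap\{\sigma s<g_u\le L's\}),\quad s\ge s_0.
\end{equation}

For $m>0$, let $\Psi(\rho)=\int_{B_\rho}H(x,g_u)\min\{g_u,m\}^\varepsilon\,\dd\mu$. We multiply \eqref{levels} by $\varepsilon s^{\varepsilon-1}$ and integrate over $s_0<s<m$. On the right-hand side only those $s$ contribute for which $g_u/L'\le s\le\min\{g_u,m\}/\sigma$. By Fubini's theorem,
\[
\Psi(r_1)\le C\varepsilon\sigma^{-\varepsilon}\log(L'/\sigma)\,\Psi(r_2)+s_0^\varepsilon\nu_t(B).
\]
Choose $\varepsilon>0$ so that the coefficient of $\Psi(r_2)$ is at most $\frac12$. Since $\Psi$ is bounded on $[r,2r]$, the iteration lemma \cite[Lemma 6.1]{G} gives $\Psi(r)\le Ct^\varepsilon\nu_t(B)$. It remains to let $m\to\infty$.
\end{proof}

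We obtain a necessary and sufficient condition for higher integrability under the doubling condition alone.

\begin{theorem}\label{stable}
Assume \cD. The following conditions are equivalent.
\begin{enumerate}
\item[(i)] Minimizers satisfy the higher integrability estimate \HI{1}.
\item[(ii)] The removal property \cR{} holds.
\item[(iii)] Quasiminimizers satisfy \HI{K} for every $K\ge1$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{gehring}, it suffices to show that (i) implies (ii). Let $E(u,\lambda B)\le\nu_t(B)\le M$, choose $U=B_R$ as in \eqref{pigeon}, and let
\[
A=B_{R-r/k}\cap\{g_u>Lt\}.
\]
Then $\nu_{Lt}(A)\le E(u,A)\le\nu_t(B)$. Let $u_m$ be the truncation of $u$ at the heights $\pm m$, and let $h$ solve the Dirichlet problem in $U$ with boundary values $u_m$. We have $E(h,U)\le\nu_t(B)$. Lemma \ref{remove}, with the levels $t$ and $Lt$, gives
\[
E(h,U)\le CE(u,2B\cap\{g_u\le Lt\})+C\bigl(k^{-1}+k^\beta L^{-\theta}\bigr)\nu_t(B).
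\]
Let $v=h+u-u_m$. Then $v-u\in N_0^{1,p}(U)$, and $E(u-u_m,U)\to0$ as $m\to\infty$. We obtain \cR{} by choosing first $k$, then $L$ and finally $m$ large enough. Only $m$ depends on $u$.
\end{proof}

Next we derive \cR{} from the Poincar\'e inequality. We begin with a Lipschitz truncation.

\begin{lemma}\label{lipschitz}
Assume \cP. There is a constant $C_0$ with the following property. Let $u\in\cN(20\lambda B)$ and $t>0$ satisfy $E(u,20\lambda B)\le\nu_t(B)\le M$. Let $0<\delta\le1$ and $s\ge C_0\delta^{-Q/p}t$. Then there are an open set $G_s$ and a $Cs$-Lipschitz function $u_s$ such that $u_s=u$ almost everywhere in $3B\setminus G_s$ and
\[
\nu_s(G_s)+\int_{2B}H\left(x,\frac{|u-u_s|}{\delta r}\right)\dd\mu\le C\nu_t(B).
\]
\end{lemma}

\begin{proof}
Let $G_s$ be the union of the balls $B'$ with center in $3B$ and radius at most $12\lambda r$ for which $E(u,B')>\nu_s(B')$. Each of them satisfies $\nu_s(B')\le M$, and hence $\nu_s(5B')\le CE(u,B')$. The $5r$-covering lemma gives $\nu_s(G_s)\le C\nu_t(B)$.

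For $y\in3B$ and $0<\rho\le12r$, let $c(y,\rho)$ be a constant given by \cP{} in $B_\rho(y)$. We claim that
\begin{equation}\label{chain}
|c(y,\rho)-c(x,2\rho)|\le Cs\rho
\end{equation}
if $x\in3B\setminus G_s$, $y\in3B$ and $d(x,y)\le\rho\le6r$. Denote the left-hand side by $\tau\rho$. The two Poincar\'e inequalities give
\[
\nu_\tau(B_\rho(y))\le CE(u,B_{2\lambda\rho}(x))\le CM.
\]
By Lemma \ref{doubling}, and since $x\notin G_s$,
\[
\nu_\tau(B_{2\lambda\rho}(x))\le CE(u,B_{2\lambda\rho}(x))\le C\nu_s(B_{2\lambda\rho}(x)).
\]
Thus $\tau\le Cs$, which is \eqref{chain}.

Let $F$ be the set of those $x\in3B\setminus G_s$ that are Lebesgue points of both $u$ and $H(\cdot,s)$. Since $\tau\le1+H(\cdot,\tau)$, for $x\in F$ we have
\[
\fint_{B_\rho(x)}|u-c(x,\rho)|\,\dd\mu\le\rho\left(1+C\frac{\nu_s(B_{\lambda\rho}(x))}{\mu(B_\rho(x))}\right)\to0
\quad\text{as }\rho\to0.
\]
Hence $c(x,\rho)\to u(x)$. Summing \eqref{chain} with $y=x$ over dyadic radii, we obtain $|u(x)-c(x,\rho)|\le Cs\rho$ for $\rho\le12r$. Another application of \eqref{chain}, with $\rho=d(x,y)$, shows that $u$ is $Cs$-Lipschitz on $F$. Let $u_s$ be a $Cs$-Lipschitz extension of $u|_F$ to $X$.

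Let $y\in2B$ and $\rho=\delta r$. If $C_0$ is large, then
\[
\nu_s(B_\rho(y))\ge C^{-1}(s/t)^p\delta^Q\nu_t(B)>\nu_s(G_s),
\]
so $B_\rho(y)$ contains a point of $F$. By \eqref{chain}, $|u_s-c(y,\rho)|\le Cs\rho$ in $B_\rho(y)$. Since $u_s=u$ in $F$, it follows that
\[
\int_{B_\rho(y)}H\left(x,\frac{|u-u_s|}\rho\right)\dd\mu\le CE(u,B_{\lambda\rho}(y))+C\nu_s(G_s\cap B_\rho(y)).
\]
The claim follows by summing over a cover of $2B$ whose $\lambda$-dilates have bounded overlap.
\end{proof}

The energy of a single truncation in $G_s$ is bounded, but it need not be small. Averaging over $k$ levels gains the factor $k^{1-p}$.

\begin{theorem}\label{suff}
Assume \cD{} and \cP. Then \HI{K} holds for every $K\ge1$. The exponent and the constants depend only on $p$, $q$, $K$, $C_D$ and the constants in \cD{} and \cP.
\end{theorem}

\begin{proof}
By Lemma \ref{gehring}, it suffices to prove \cR. Let $E(u,20\lambda B)\le\nu_t(B)\le M$ and let $k\ge1$ be an integer. We apply Lemma \ref{lipschitz} with $\delta=k^{-2}$ at the levels $s_j=2^jC_0\delta^{-Q/p}t$, $j=1,\dots,k$, and set
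\[
w=\frac1k\sum_{j=1}^ku_{s_j}.
\]
Almost everywhere in $2B\setminus G_{s_j}$ we have $g_u=g_{u_{s_j}}\le Cs_j$. Since the levels grow geometrically, it follows that in $2B$
\[
g_w\le g_u\chi_{\{g_u\le Lt\}}+\frac Ck\sum_{j=1}^ks_j\chi_{G_{s_j}}
\le g_u\chi_{\{g_u\le Lt\}}+\frac{2C}k\max_{1\le j\le k}s_j\chi_{G_{s_j}},
\]
where $L=Cs_k/t$ is independent of $u$, $t$ and $B$. Therefore
\begin{align*}
E(w,2B)&\le CE(u,2B\cap\{g_u\le Lt\})+Ck^{-p}\sum_{j=1}^k\nu_{s_j}(G_{s_j})\\
&\le CE(u,2B\cap\{g_u\le Lt\})+Ck^{1-p}\nu_t(B).
\end{align*}
By \eqref{scale}, convexity and Lemma \ref{lipschitz},
\[
\int_{2B}H\left(x,\frac{k|u-w|}r\right)\dd\mu
\le k^{-p}\int_{2B}H\left(x,\frac{|u-w|}{\delta r}\right)\dd\mu\le Ck^{-p}\nu_t(B).
\]
Choose $U=B_R$ as in \eqref{pigeon}. Let $0\le\zeta\le1$ be $k/r$-Lipschitz, with $\zeta=1$ in $B_{R-r/k}$ and $\zeta=0$ outside $U$. For $v=u+\zeta(w-u)$, the rule \eqref{leibniz} and the preceding estimates give
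\[
E(v,U)\le CE(u,2B\cap\{g_u\le Lt\})+C(k^{-1}+k^{1-p})\nu_t(B).
\]
The constant $C$ is independent of $k$, and $p>1$. This proves \cR.
\end{proof}

\section{Necessity of the Poincar\'e inequality}\label{necessity}

The main step is to show that a function of small energy cannot pass from one value to another across a set of small measure.

\begin{lemma}\label{jump}
Assume \cF, \cZ{} and \HI{1}. Let $t>0$ and $\nu_t(B)\le M$, and let $u\in\cN(2B)$ satisfy $0\le u\le tr$. Then
\[
\min\bigl\{\nu_t(\lambda^{-1}B\cap\{u=0\}),\,\nu_t(\lambda^{-1}B\cap\{u=tr\})\bigr\}
\le C\bigl(E(u,2B)+\nu_t(2B\cap\{0<u<tr\})\bigr).
\]
\end{lemma}

\begin{proof}
For $k\ge0$, let $\delta_k=2^{-k-4}$ and $\sigma_k=2\sum_{i<k}\delta_i<\frac14$. Set
\[
B^k=(2-\sigma_k)B,\qquad U^k=(2-\sigma_k-\delta_k)B,\qquad J_k=[\sigma_ktr,(1-\sigma_k)tr].
\]
We define functions $u_k\in\cN(B^k)$ with values in $J_k$, starting from $u_0=u$. Given $u_k$, let $h_k$ solve the Dirichlet problem in $U^k$ with boundary values $u_k$. Let $u_{k+1}$ be the truncation of $h_k$ to the interval $J_{k+1}$, restricted to $B^{k+1}$.

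Let $A_k$ be the set of points of $B^k$ at which $u_k$ lies in the interior of $J_k$, and denote
\[
e_k=\frac{E(u_k,B^k)}{\nu_t(B)},\qquad m_k=\frac{\nu_t(A_k)}{\nu_t(B)},\qquad y_k=e_k+m_k.
\]
The right-hand side of the claim is $Cy_0\nu_t(B)$, and the left-hand side is at most $\nu_t(B)$. Hence we may assume that $y_0\le1$ is smaller than a constant to be chosen below. Observe that
\begin{equation}\label{monotone}
E(u_{k+1},B^{k+1})=E(h_k,A_{k+1})\le E(h_k,U^k)\le E(u_k,B^k),
\end{equation}
so that $e_{k+1}\le e_k\le1$.

We first estimate $m_{k+1}$. Let
\[
D_k=\{x\in U^k:|h_k(x)-u_k(x)|>\delta_ktr\}.
\]
The function $h_k-u_k$ belongs to $N_0^{1,p}(2B)$, and its energy is at most $Ce_k\nu_t(B)\le CM$. By \cF,
\begin{equation}\label{Dk}
\nu_t(D_k)\le C\delta_k^{-q}e_k\,\nu_t(B).
\end{equation}
Consider $v_k=\min\{tr,\delta_k^{-1}\dist(u_k,\partial J_k)\}$ in $B^k$. We have
\[
\{v_k>0\}=A_k,\qquad E(v_k,B^k)\le\delta_k^{-q}e_k\,\nu_t(B),\qquad
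A_{k+1}\subset D_k\cup(B^{k+1}\cap\{v_k=tr\}).
\]
If $0<y_k\le1$, we apply Lemma \ref{support} to $v_k$ in the balls $B^{k+1}\subset B^k$, with $s$ defined by $\nu_s(B)=y_k\nu_t(B)$. By \eqref{inverse}, $s/t\le y_k^{1/q}$. With $\kappa=\theta/q<1$ and a constant $b>1$, we obtain
\begin{equation}\label{rec1}
m_{k+1}\le b^{k+1}\bigl(e_k+y_k^{1+\kappa}\bigr).
\end{equation}
If $y_k=0$ or $y_k>1$, this follows directly from \eqref{Dk} and $A_{k+1}\subset D_k\cup A_k$.

Then we estimate $e_{k+1}$. If $0<e_k+m_{k+1}\le1$, we apply Lemma \ref{noconc} to $h_k$ with $U=U^k$, $A=A_{k+1}$ and $\nu_s(B)=(e_k+m_{k+1})\nu_t(B)$. After increasing $b$, this and \eqref{monotone} give
\begin{equation}\label{rec2}
e_{k+1}\le b^{k+1}(e_k+m_{k+1})^{1+\kappa}.
\end{equation}
In the remaining cases \eqref{rec2} follows from $e_{k+1}\le e_k$.

Two consecutive steps give a superlinear estimate. Indeed, if $y_k\le1$, then by \eqref{rec1}
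\[
y_{k+1}\le e_k+m_{k+1}\le3b^{k+1}y_k
\quad\text{and}\quad
y_{k+2}\le e_{k+1}+b^{k+2}\bigl(e_{k+1}+y_{k+1}^{1+\kappa}\bigr).
\]
Together with \eqref{rec2}, this shows that there is a constant $\Gamma\ge2\cdot4^q$ for which
\[
y_{2j+2}\le\Gamma^{j+1}y_{2j}^{1+\kappa}\quad\text{whenever }y_{2j}\le1.
\]
We now require $y_0\le\Gamma^{-1/\kappa-1/\kappa^2}$. By induction, $y_{2j}\le\Gamma^{-j/\kappa}y_0$ for every $j$. Since $e_{2j+1}\le e_{2j}\le y_{2j}$, we conclude that $e_k\to0$ and, by \eqref{Dk},
\begin{equation}\label{sumD}
\sum_{k=0}^\infty\nu_t(D_k)\le Cy_0\,\nu_t(B).
\end{equation}

In $B\setminus D_k$ we have $|u_{k+1}-u_k|\le3\delta_ktr$. By \eqref{sumD}, almost every point belongs to only finitely many $D_k$. Thus the bounded sequence $u_k$ converges almost everywhere in $B$ and in $L^p(B)$. Since $H(x,\tau)\ge\min\{\tau^p,\tau^q\}$ and $e_k\to0$, we also have $g_{u_k}\to0$ in $L^p(B)$. Hence $u_k$ converges in $N^{1,p}(B)$ to a function $u_\infty$ of zero energy. By \cZ, $u_\infty$ is constant almost everywhere in $\lambda^{-1}B$.

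Finally, almost everywhere in $B\setminus\bigcup_kD_k$,
\[
|u-u_\infty|\le3tr\sum_{k=0}^\infty\delta_k<\frac{tr}2.
\]
It follows that one of the sets $\lambda^{-1}B\cap\{u=0\}$ and $\lambda^{-1}B\cap\{u=tr\}$ is contained in $\bigcup_kD_k$, up to a set of measure zero. The claim follows from \eqref{sumD}.
\end{proof}

We can now prove the main theorem. The last part of the proof is a version of Maz'ya's truncation method.

\begin{theorem}\label{main}
Assume that $H$ satisfies \eqref{growth} and \cD. The following conditions are quantitatively equivalent.
\begin{enumerate}
\item[(i)] The Poincar\'e inequality \cP{} holds.
\item[(ii)] Conditions \cF{} and \cZ{} hold, and quasiminimizers satisfy \HI{K} for every $K\ge1$.
\item[(iii)] Conditions \cF{} and \cZ{} hold, and minimizers satisfy \HI{1}.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (i). Then \cZ{} is immediate, and \HI{K} follows from Theorem \ref{suff}. To prove \cF, let $u\in N_0^{1,p}(B)$ with $E(u,B)\le M$. Since $X$ is connected and $3B\ne X$, there is a point $y$ at distance $2r$ from the center of $B$. Let $c$ be given by \cP{} in $3B$. As $u=0$ in $B_r(y)\subset3B$, we have $\nu_{|c|/r}(B_r(y))\le CE(u,B)$. Lemma \ref{doubling} gives $\nu_{|c|/r}(B)\le CE(u,B)$, and \cF{} follows. Thus (i) implies (ii), which clearly implies (iii).

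Assume (iii). Let $u\in\cN(4\lambda B)$ and denote $e=E(u,4\lambda B)$. By \cZ{} we may assume that $e>0$. Let $N$ be a large integer and define $t$ by
\[
\nu_t(B)=N^{q+1}e.
\]
Since the threshold in \cP{} may be multiplied by a constant, we may assume that $e\le M/C(N)$, where $C(N)$ is so large that $\nu_t(4\lambda B)\le M$. The constants $C$ below are independent of $N$.

Let $c$ be a median of $u$ in $2B$ with respect to $\nu_t$. Divide the interval $(c,c+2\lambda tr)$ into $N$ open intervals of equal length. One of them, with left endpoint $\ell$, has a preimage in $4\lambda B$ of $\nu_t$-measure at most $C\nu_t(B)/N$. The function
\[
\widetilde u=\min\{N(u-\ell)_+,2\lambda tr\}
\]
satisfies $E(\widetilde u,4\lambda B)\le N^qe=\nu_t(B)/N$. Lemma \ref{jump}, applied in the ball $2\lambda B$, gives
\[
\min\bigl\{\nu_t(2B\cap\{u\le c\}),\,\nu_t(2B\cap\{u\ge c+2\lambda tr\})\bigr\}\le\frac CN\nu_t(B).
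\]
The first measure is at least $\frac12\nu_t(B)$, so for large $N$ the bound holds for the second one. The same argument applies to $-u$. Thus $w=(|u-c|-2\lambda tr)_+$ satisfies
\begin{equation}\label{start}
\nu_t(2B\cap\{w>0\})\le\frac CN\nu_t(B).
\end{equation}

It remains to control the large values of $w$. For $j\ge0$, let
\[
t_j=2^jt,\qquad\delta_j=(j+2)^{-2},\qquad B^j=\Bigl(2-\sum_{i<j}\delta_i\Bigr)B\supset B,
\]
and
\[
v_j=\min\{(w-(t_j-t)r)_+,t_jr\},\qquad m_j=\nu_{t_j}(B^j\cap\{v_j>0\}).
\]
Then $\{v_{j+1}>0\}\subset\{v_j=t_jr\}$ and $\sum_jE(v_j,2B)\le e$. Define $s$ by $\nu_s(B)=N^{-1/2}\nu_t(B)$. We have $s/t\le N^{-1/(2q)}$ and $e\le\nu_s(B)/N$. If $m_j\le\nu_s(B)$, then Lemma \ref{support}, with the levels $s$ and $t_j$, gives
\begin{equation}\label{tail}
m_{j+1}\le2^q\nu_{t_j}(B^{j+1}\cap\{v_j=t_jr\})
\le CE(v_j,2B)+C(j+2)^{2\beta}2^{-j\theta}N^{-\theta/(2q)}\nu_s(B).
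\end{equation}
We fix $N$ so large that the right-hand sides of \eqref{start} and \eqref{tail} are at most $\nu_s(B)$ for all $j$. By induction, $m_j\le\nu_s(B)$ and \eqref{tail} hold for every $j$. Summing, we obtain $\sum_jm_j\le C\nu_t(B)$.

On the set $\{v_j>0\}\setminus\{v_{j+1}>0\}$ we have $w\le2t_jr$. Consequently,
\[
\int_BH\left(x,\frac{|u-c|}r\right)\dd\mu\le C\nu_t(B)+C\sum_{j=0}^\infty m_j\le CN^{q+1}E(u,4\lambda B).
\]
This is \cP.
\end{proof}

\section{Applications and examples}

Unless otherwise stated, in this section $X$ is unbounded, $\Omega=X$ and $M=\infty$.

We begin with $H=t^p$. Minimizers are then the $p$-harmonic functions, \cD{} holds automatically, and \HI{1} is \eqref{rh}. For doubling measures, the weak $(p,p)$-Poincar\'e inequality \cP{} is equivalent to the weak $(1,p)$-Poincar\'e inequality, see \cite[Chapter 4]{BB}.

\begin{corollary}\label{pcase}
Let $X$ be a complete, connected and unbounded metric space with a doubling measure, and let $H=t^p$ with $1<p<\infty$.
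\begin{enumerate}
\item[(a)] The space supports a weak $(1,p)$-Poincar\'e inequality if and only if \cF{} and \cZ{} hold and $p$-harmonic functions satisfy \eqref{rh} for some $\varepsilon>0$.
\item[(b)] The validity of \eqref{rh} for $p$-harmonic functions, with some $\varepsilon>0$, is preserved when $d$ and $\mu$ are replaced by a comparable metric and a comparable measure.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) is Theorem \ref{main}. In (b), the two structures have comparable balls and comparable minimal weak upper gradients. Hence the $p$-harmonic functions of one are quasiminimizers of the other, and Theorem \ref{stable} applies.
\end{proof}

On a Riemannian manifold we have $g_u=|\nabla u|$, and \cZ{} holds because balls are connected. For $p=2$, condition \cF{} is a lower bound for the first Dirichlet eigenvalue $\lambda_1(B)$. Grigor'yan \cite{Gr1} and Saloff-Coste \cite{SC} proved that doubling together with the $L^2$ Poincar\'e inequality is equivalent to the parabolic Harnack inequality, and thus to two-sided Gaussian bounds for the heat kernel. This gives the following consequence of Corollary \ref{pcase}.

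\begin{corollary}\label{manifold}
On a complete, connected and noncompact Riemannian manifold with doubling volume, the following conditions are equivalent.
\begin{enumerate}
\item[(i)] The heat kernel satisfies two-sided Gaussian bounds.
\item[(ii)] There is $c>0$ with $\lambda_1(B)\ge cr^{-2}$ for all balls, and harmonic functions satisfy \eqref{rh} with $p=2$ and some $\varepsilon>0$.
\end{enumerate}
\end{corollary}

Doubling and the Gaussian upper bound imply a relative Faber--Krahn inequality \cite{Gr2}, and in particular the eigenvalue bound in (ii). Under these two assumptions, the Meyers estimate \eqref{rh} is therefore equivalent to the Gaussian lower bound.

Next we return to the double phase integrand. The following characterization holds for any gap between the exponents.

\begin{corollary}
Assume that $X$ supports a weak $(1,p)$-Poincar\'e inequality, and let $H$ be given by \eqref{dp} with $1<p<q<\infty$ and a Muckenhoupt weight $a\in A_\infty(\mu)$. Assume that
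\begin{equation}\label{wF}
\int_Ba|u|^q\,\dd\mu\le Cr^q\int_Bag_u^q\,\dd\mu
\end{equation}
for all balls and all $u\in N_0^{1,p}(B)$. Then \HI{1} holds if and only if there are $C$ and $\lambda$ such that
\begin{equation}\label{wP}
\inf_{c\in\R}\int_Ba|u-c|^q\,\dd\mu\le Cr^q\int_{\lambda B}ag_u^q\,\dd\mu
\end{equation}
for all balls and all $u\in N^{1,p}(\lambda B)$.
\end{corollary}

\begin{proof}
We use two properties of $a$: the measure $a\,\dd\mu$ is doubling, and $\int_Ba\,\dd\mu\le C\int_Aa\,\dd\mu$ whenever $A\subset B$ and $\mu(A)\ge\frac12\mu(B)$. Conditions \cD, \cF{} and \cZ{} hold. By Theorem \ref{main}, it suffices to show that \cP{} is equivalent to \eqref{wP}.

If we apply \cP{} to $\tau u$, divide by $\tau^q$ and let $\tau\to\infty$, we obtain \eqref{wP}. Conversely, let $c_0$ be a $\mu$-median of $u$ in $B$. For every $c$ we have $|u-c|\ge|c_0-c|$ on at least half of $B$. Hence both \eqref{wP} and the unweighted $(p,p)$-Poincar\'e inequality hold with the constant $c_0$. Their sum is \cP.
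\end{proof}

In $\R^n$, condition \eqref{wF} is automatic if $a$ is independent of one of the coordinates, as can be seen by integrating along that direction.

\begin{remark}
The local higher integrability result of \cite{KNP} is a special case of Theorem \ref{suff}. Let $\Omega$ be bounded and $M$ finite. Under the assumptions of \cite{KNP}, the oscillation of $a$ in $2B$ is at most $C\mu(B)^{\alpha/Q}$. If $\nu_t(B)\le M$, then $t^p\mu(B)\le M$, and the condition $q/p\le1+\alpha/Q$ gives
\[
t^{q-p}\mu(B)^{\frac\alpha Q}\le M^{\frac{q-p}p}\mu(\Omega)^{\frac\alpha Q-\frac{q-p}p}.
\]
Thus $H(\cdot,t)$ is comparable to a constant in $2B$, which implies \cD. Condition \cP{} follows from \cite[Lemma 3.2]{KNP}. Since $a$ is bounded, \eqref{hi} shows that $H(\cdot,g_u)\in L^{1+\varepsilon/q}_{\mathrm{loc}}(\Omega)$.
\end{remark}

Finally, we show that none of the three conditions in Theorem \ref{main}(iii) follows from the other two. In all examples $H=t^2$.

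\begin{example}
The connected sum of two copies of $\R^n$, $n\ge3$, has Euclidean volume growth and satisfies the Euclidean Sobolev inequality. Hence \cF{} and \cZ{} hold. It carries a nonconstant harmonic function of finite energy. Letting $r\to\infty$ shows that this function violates \eqref{rh}.
\end{example}

\begin{example}
Let $X$ consist of two copies of $\R^n$, $n\ge2$, glued at the origin. The origin has zero capacity, so a Newtonian function is a pair of unrelated Sobolev functions. Conditions \cF{} and \HI{1} follow from their Euclidean versions, whereas the characteristic function of one copy violates \cZ.
\end{example}

\begin{example}
We construct a complete Riemannian surface with doubling area on which \cZ{} and \HI{1} hold but \cF{} fails. Thus the eigenvalue bound cannot be omitted from Corollary \ref{manifold}. The surface is $\R^2$ with the length element $\omega|\dd x|$, where $\omega=\prod_{j\ge1}\omega_j$ shortens distances along a sequence of thin grids.

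Let $d_j$ be the metric with the length element $\omega_1\cdots\omega_j|\dd x|$. We start with the Euclidean metric $d_0$, and set $c_0=1$, $W_0=0$ and $W_1=1$. Suppose that $j\ge1$ and
\begin{equation}\label{hom}
\tfrac12c_{j-1}|x-y|\le d_{j-1}(x,y)\le2c_{j-1}|x-y|\quad\text{for }|x-y|\ge W_j.
\end{equation}
Take a square grid whose mesh $R_j\ge32^jW_j$ is a power of two, with the origin at the center of a cell. Let $\frac14\le\omega_j\le1$ be smooth and invariant under the symmetries of the grid, with $|\nabla\omega_j|\le C/W_j$. We require $\omega_j=\frac14$ within distance $4W_j$ of the grid and $\omega_j=1$ beyond distance $5W_j$.

The metric $d_j$ is periodic, so at large distances it is asymptotic to a norm. Let $c_j$ be the norm of a coordinate unit vector. The norm has the symmetries of the square, and hence lies between $c_j|x|/\sqrt2$ and $\sqrt2c_j|x|$. Thus \eqref{hom} holds at the next step for some $W_{j+1}\ge R_j$. By \eqref{hom}, a $d_{j-1}$-geodesic joining two points at distance $W_j$ on a grid line stays in $\{\omega_j=\frac14\}$. It follows that
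\[
\tfrac14c_{j-1}\le c_j\le\tfrac12c_{j-1}.
\]
The product defining $\omega$ is locally finite. Let $d$ be the resulting metric and $\dd\mu=\omega^2\,\dd x$.

Let $D$ be a Euclidean disc with center $x$ and radius $W_j\le\rho<W_{j+1}$, and let $P_j=\prod_{i>j}\omega_i$. Since $|\nabla\log P_j|\le C/W_{j+1}$, we have $P_j\approx P_j(x)$ on any fixed dilate of $D$. Together with \eqref{hom} and $\frac14d_{j-1}\le d_j\le d_{j-1}$, this gives
\[
d(x,y)\approx c_jP_j(x)\rho\quad\text{for }|x-y|=\rho.
\]
Denote the right-hand side by $\phi_x(\rho)$. This function is linear between the numbers $W_j$, where it jumps by factors in $[\frac14,2]$. As $W_{j+1}\ge32W_j$, we have
\[
C^{-1}\tau^{1/2}\le\frac{\phi_x(\tau\rho)}{\phi_x(\rho)}\le C\tau^{3/2}\quad\text{for }\tau\ge1.
\]
Hence $d$ is complete, its balls are uniformly comparable to discs, and bounded dilations of balls correspond to bounded dilations of discs.

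For $i<j$, the set $\{\omega_i<1\}$ occupies a proportion at most $C32^{-i}$ of $D$. Moreover,
\[
\prod_{i<j}\omega_i^{-2}\le1+\sum_{i<j}16^i\chi_{\{\omega_i<1\}}.
\]
Thus $\fint_D\omega^{-2}\,\dd x\le CP_j(x)^{-2}$. Jensen's inequality and $\omega\le P_j$ now give $\mu(D)\approx P_j(x)^2\rho^2$, so that $\mu$ is doubling.

The Dirichlet integral is conformally invariant in the plane. A harmonic function $h$ on the surface is therefore harmonic in the Euclidean sense, with $g_h=|\nabla h|/\omega$. By the Euclidean interior gradient estimate,
\[
\left(\fint_Dg_h^4\,\dd\mu\right)^{\frac14}\le\frac C{P_j(x)}\sup_D|\nabla h|
\le C\left(\fint_{2D}g_h^2\,\dd\mu\right)^{\frac12}.
\]
This is \HI{1}. On the other hand, a standard Euclidean cutoff function $u$ in $D$ has energy at most $C$. It is supported in a metric ball of radius $r\approx c_jP_j(x)\rho$, and
\[
\int u^2\,\dd\mu\approx\mu(D)\approx c_j^{-2}r^2.
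\]
Since $c_j\to0$, condition \cF{} fails.
\end{example}

\end{document}
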